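\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\Box$\medskip}
\newcommand{\len}{\operatorname{len}}
\newcommand{\gain}{\operatorname{gain}}

\title{Continuous Patrolling Games on General Networks:\\ An Approximation Scheme and the Hardness of the Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the continuous patrolling game, an Attacker needs a given time $\alpha$ to attack a point of a metric network, and a unit speed Patroller tries to pass through that point while the attack is in progress. Solutions are known for trees, for Eulerian networks and for restricted ranges of $\alpha$. We treat general networks and all $\alpha$, and prove three results. (i)~On planar networks, and on networks excluding any fixed minor, strategies for both players that are optimal within a factor $1+\varepsilon$ can be computed in polynomial time, for every fixed $\varepsilon>0$. (ii)~Computing the exact value on arbitrary networks is PSPACE-hard, even with unit edge lengths, and optimal patrols may need periods exponential in the length of the network. (iii)~Unless $\mathrm{P}=\mathrm{NP}$, the scheme in (i) can neither be extended to all networks nor be made polynomial in $1/\varepsilon$. Along the way we show that, in the discrete patrolling game with unbounded horizon, it is PSPACE-complete to decide whether the uniform attack is optimal.
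\end{abstract}

\newpage

\section{Introduction}

The patrolling game of \cite{AMP} is a zero-sum contest between a Patroller, who walks on a graph, and an Attacker, who must spend several consecutive periods undisturbed at a vertex. Roads and pipelines can be attacked anywhere along their length, and this led to a continuous version of the game \citep{ALMP,Garrec}. It is played on a network $Q$ of total length $\mu$, and an attack takes time $\alpha$. The value $V$ is the probability of interception under optimal play.

\cite{ABLP} began the study of this game on general networks. They solved it on every network when $\alpha$ is small, and they conjectured a formula for trees which was proved by \cite{BL}. In these solutions the value is given by a short formula, and the Patroller repeats a tour whose length is a small multiple of $\mu$. Once an attack lasts longer than the shortest circuit, little is known outside special families. Even for two vertices joined by three unit edges, with $\alpha=3$, the bounds of \cite{Garrec} only place $V$ between $13/15$ and $11/12$. For general $Q$ and $\alpha$, the best guarantee we know of is the factor $2$ that comes from comparing a Chinese Postman Tour with the uniform attack. The aim of this paper is to determine how far the general game can be solved.

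The results are arranged as follows. Section~\ref{sec:def} defines the game and shows how to build a mixed patrol from a weighted family of finite paths. Section~\ref{sec:planar} gives our positive result, Theorem~\ref{thm:ptas}. For every fixed $\varepsilon>0$, a polynomial time algorithm takes any planar network and any $\alpha$, and returns a patrol and an attack whose guarantees differ by a factor of at most $1+\varepsilon$. The same holds for networks excluding a fixed minor, and so for road systems with a bounded number of overpasses. The error is relative, so the result remains meaningful on large networks, where $V$ is small.

The remaining sections show that this is essentially as much as can be expected. Section~\ref{sec:discrete} proves that a basic question about the discrete game is PSPACE-complete (Theorem~\ref{thm:discrete}). Section~\ref{sec:arbitrary} introduces a gadget with which the continuous game simulates the discrete one. It follows that computing $V$ is PSPACE-hard (Theorem~\ref{thm:pspace}). So unless $\mathrm{NP}=\mathrm{PSPACE}$, general networks do not have solutions that are short and can be checked efficiently, as those of trees can. Without any complexity assumption, we find networks on which optimal mixtures of periodic patrols need periods exponential in $\mu$ (Corollary~\ref{cor:period}). Finally, Theorem~\ref{thm:apx} shows that, unless $\mathrm{P}=\mathrm{NP}$, arbitrary networks admit no approximation scheme and planar networks admit no fully polynomial one.

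\section{Literature Review}

The discrete game was solved on line graphs by \cite{PALM}. For the continuous game, \cite{ALMP} solved the line segment, and both they and \cite{Garrec} solved Eulerian networks. Besides settling the case of trees, \cite{BL} enlarged the range of $\alpha$ for which complete networks are solved. From their paper we take the device of starting the attack at a uniformly random time in a long interval. To our knowledge, no approximation scheme and no hardness result has been published for the continuous game.

Hardness is known for models with a finite set of targets. \cite{Brazdil} show that the value of a Stackelberg patrolling game is NP-hard to approximate within an error inversely proportional to the number of vertices. The closest work to our Theorem~\ref{thm:pspace} is that of \cite{HO}. They prove that it is PSPACE-complete to decide whether one vehicle can revisit every target forever within that target's own deadline. We follow them in reducing from the periodic satisfiability problem of \cite{Orlin}. Their proof depends on unequal deadlines and concerns interception with certainty. In our game all points have the same deadline, and deciding whether $V=1$ is the Chinese Postman Problem, which is solvable in polynomial time \citep{EJ}. The difficulty here has to come from the Patroller's need to randomize.

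Our algorithm contracts a light set of edges to reach bounded treewidth. This method was developed for the Traveling Salesman Problem by \cite{Klein} and extended to minor-free graphs by \cite{DHK}. Separators that are light and have few components appear in \cite{AGKKW}. For a single tour, a contraction is undone by adding the contracted edges back. A mixed patrol consists of many paths, and each of them may need the same contracted edges. The sampling argument of Subsection~\ref{sec:lift} deals with this difficulty. The use of best response algorithms to solve search games is studied by \cite{HLP}.

\section{Definitions for Network, Game and Plans}\label{sec:def}

A \emph{network} $Q$ is a finite connected graph whose edges are intervals of positive rational length. Loops and parallel edges are allowed. So are vertices of degree two, which means that edges may be subdivided freely. We write $d$ for the shortest path metric, $\lambda$ for length, and $\mu=\lambda(Q)$. Planarity, minors and treewidth refer to the underlying graph.

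A \emph{patrol} is a $1$-Lipschitz map $S:[0,\infty)\to Q$. An \emph{attack} is a point $x\in Q$ with a starting time $\tau\ge0$, and $S$ \emph{intercepts} it if $x\in S([\tau,\tau+\alpha])$. Here $\alpha>0$ is rational and is part of the input. The Patroller maximizes the probability of interception and the Attacker minimizes it. \cite{Garrec} proved that the game has a value $V$ and that the Patroller has an optimal mixed strategy. The \emph{uniform attack}, at a uniformly random point at time $0$, shows that
\begin{equation}\label{eq:uniform}
V\le \alpha/\mu .
\end{equation}

\subsection{Trips and Credit}

For a compact set $A$ of times, let
\[
\omega(A)=\frac1\alpha\,\mathrm{Leb}\{\tau\in\mathbb R:\ [\tau,\tau+\alpha]\cap A\neq\emptyset\}.
\]

\begin{definition}[\textbf{Trip and credit}]
A \textbf{trip} of duration $|W|$ is a $1$-Lipschitz map $W:[0,|W|]\to Q$. Its \textbf{credit} at a point $x$ is $c_W(x)=\omega(W^{-1}(x))$.
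\end{definition}

Thus credit counts visits, with a discount for visits less than $\alpha$ apart. It is unchanged when the trip is reversed. The following properties are immediate.
\begin{enumerate}
\item[(C1)] If $W$ visits $x$ first at time $t$ and last at time $t'$, then $1\le c_W(x)\le 1+(t'-t)/\alpha$.
\item[(C2)] If $W$ is cut into consecutive trips $W_i$, then $\max_i c_{W_i}(x)\le c_W(x)\le\sum_i c_{W_i}(x)$.
\item[(C3)] Suppose $W$ is the restriction of a patrol to $[0,T]$, where $T>\alpha$. An attack at $x$ whose starting time is uniform on $[0,T-\alpha]$ is intercepted with probability at most $\alpha c_W(x)/(T-\alpha)$.
\end{enumerate}

Credit is insensitive to the order of visits within short intervals, and it does not suffer when a trip is slowed down. The next lemma, proved in the Appendix, makes this precise.

\begin{lemma}\label{lem:timing}
Suppose two intervals are divided into consecutive closed intervals $J_1,\dots,J_K$ and $J'_1,\dots,J'_K$, with $|J_i|\le\min(\delta\alpha,|J'_i|)$ for all $i$. Let $I\subseteq\{1,\dots,K\}$. If $A\subseteq\bigcup_{i\in I}J_i$ and $A'$ meets $J'_i$ for every $i\in I$, then $\omega(A)\le(1+2\delta)\,\omega(A')$.
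\end{lemma}

\subsection{Patrols Built from Plans}

\begin{definition}[\textbf{Plan}]
A \textbf{plan} is a finite family of trips with weights $z_W\ge0$ such that $\sum_W z_Wc_W(x)\ge1$ for every $x\in Q$. Its \textbf{cost} is $\sum_W z_W(|W|+\alpha)$.
\end{definition}

\begin{lemma}\label{lem:plan}
A plan of cost $\Gamma$ gives a mixed patrol that intercepts every attack with probability at least $\alpha/\Gamma$.
\end{lemma}

\begin{proof}
The Patroller picks $W$ with probability $z_W(|W|+\alpha)/\Gamma$. She follows $W$, waits for time $\alpha$, follows $W$ backwards and waits for time $\alpha$ again. She repeats this forever, starting at a uniformly random phase. The period is $2(|W|+\alpha)$. Because of the waits, the starting times of the attacks at $x$ that are intercepted by the two traversals have total measure $2\alpha c_W(x)$ in each period. So any attack at $x$ is intercepted with probability at least $\sum_W z_W\alpha c_W(x)/\Gamma\ge\alpha/\Gamma$.
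\end{proof}

\begin{example}
Let $Q$ have two vertices joined by three unit edges, and let $\alpha=2$. A trip that goes $j$ times around two of the edges has credit at least $j$ on both. The three such trips, each with weight $1/(2j)$, form a plan of cost $3+3/j$. As $j$ grows, the bound of Lemma~\ref{lem:plan} tends to the value $2/3$.
\end{example}

\section{Planar and Minor-Free Networks}\label{sec:planar}

In this section $\delta$ is a small constant such that $1/\delta$ is an integer, and $O(\delta)$ hides only absolute constants. We first treat networks of bounded treewidth. We then shrink a minor-free network to one of bounded treewidth, and show that a plan for the smaller network can be lifted to the original one.

\subsection{Networks of Bounded Treewidth}

Split each loop into two edges, and let $e$ be the resulting number of edges. Put
\[
b=8e/\delta,\qquad u=\delta\alpha/b,\qquad K=1/\delta^2 .
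\]
Subdivide each edge into \emph{cells} of length $u$ and at most one shorter cell. Let $x_f$ be the midpoint of the cell $f$. A \emph{step} lasts time $u$, and either crosses a cell or waits at an end of one.

\begin{definition}[\textbf{Block and column}]
A \textbf{block} is a trip of $b$ steps, which lasts $\delta\alpha$. A \textbf{column} is a trip of $K$ blocks, which lasts $\alpha/\delta$. For a column $W$ and a cell $f$, put
\[
\hat c_W(f)=\omega\big(\{i\delta\alpha:\ \text{block $i$ of $W$ crosses } f\}\big).
\]
\end{definition}

\begin{lemma}\label{lem:round}
\emph{(i)} For every column $W$ and every point $x$ of a cell $f$, we have $\hat c_W(f)\le(1+2\delta)c_W(x)$.

\noindent\emph{(ii)} For every trip $U$ of duration $(1-\delta)\alpha/\delta$ there is a column $W$ with $c_U(x_f)\le(1+2\delta)\hat c_W(f)$ for all cells $f$.
\end{lemma}

\begin{proof}
Part (i) is a case of Lemma~\ref{lem:timing}. For (ii), cut $U$ into $K$ equal pieces, each of duration $(b-8e)u$. For each of the $K+1$ division points, fix a vertex of the subdivided network within distance $u$. By Lemma~\ref{lem:timing}, it is enough to replace each piece by a block that joins the chosen vertices and crosses every cell that the piece enters.

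Extend the piece to the two chosen vertices. Delete all excursions that leave a vertex and return to it without reaching another vertex. Whenever a cell is crossed more than twice, remove two of its crossings. By Euler's Theorem the remaining crossings can still be arranged as a walk with the same ends. This walk has at most $b-8e+2$ crossings of cells of length $u$, and at most $2e$ crossings of shorter cells. Since it is connected, on each edge it touches at most two cells that it does not cross. These include all the other cells that the piece enters. Crossing each of them out and back adds at most $4e$ steps. The total is at most $b$, and we pad with waiting steps.
\end{proof}

The next lemma is proved in the Appendix by dynamic programming.

\begin{lemma}\label{lem:dp}
Fix $\delta$ and a bound on the treewidth of $Q$. Given rational numbers $y_f\ge0$, a column that maximizes $\sum_f y_f\hat c_W(f)$ can be found in time polynomial in the input size and $\mu/\alpha$.
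\end{lemma}

\begin{lemma}\label{lem:tw}
Fix $\delta$ and a bound on the treewidth of $Q$. In time polynomial in the input size and $\mu/\alpha$, we can compute a plan made of columns, of some cost $\Gamma$, and a mixed attack on the midpoints of the cells that no patrol intercepts with probability more than $(1+O(\delta))\alpha/\Gamma$.
\end{lemma}

\begin{proof}
Consider the following dual pair of linear programs in nonnegative variables, where $W$ ranges over columns and $f$ over cells:
\[
\min\Big\{\sum_W z_W:\ \sum_W z_W\hat c_W(f)\ge1\ \ \forall f\Big\},\qquad
\max\Big\{\sum_f y_f:\ \sum_f y_f\hat c_W(f)\le1\ \ \forall W\Big\}.
\]
Let $Y$ be their common value. Lemma~\ref{lem:dp} is a separation oracle for the second program. So the ellipsoid method finds an optimal $y$, and an optimal $z$ of polynomial support, in polynomial time \citep{GLS}. By Lemma~\ref{lem:round}(i), the weights $(1+2\delta)z_W$ form a plan. Its cost is $\Gamma=(1+2\delta)(1+\delta)\alpha Y/\delta$.

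Let $T=(1-\delta)\alpha/\delta$. The Attacker chooses $x_f$ with probability $y_f/Y$, and an independent starting time uniform on $[0,T-\alpha]$. By (C3) and Lemma~\ref{lem:round}(ii), any patrol intercepts this attack with probability at most
\[
\frac{\alpha}{T-\alpha}\cdot\frac{1+2\delta}{Y}=\frac{(1+2\delta)\,\delta}{(1-2\delta)\,Y}=(1+O(\delta))\frac{\alpha}{\Gamma}.
\]
\end{proof}

\subsection{Shrinking the Network}

We use the contraction decomposition theorem of \cite{DHK}.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi]\label{thm:dhk}
For every graph $H$ and integer $k\ge2$ there is an integer $t$ with the following property. The edges of any $H$-minor-free graph can be partitioned in polynomial time into $k$ classes, such that contracting any one class gives a graph of treewidth at most $t$.
\end{theorem}

\begin{lemma}\label{lem:shrink}
Fix $H$ and $\delta$, and suppose the graph $G$ of $Q$ is $H$-minor-free. In polynomial time we can find vertex-disjoint subgraphs $F$ and $Z$ of $G$, possibly empty, such that:
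\begin{enumerate}
\item[(i)] $\lambda(F)\le\delta^2\mu$, $\lambda(Z)\le\delta^2\mu$, and $F$ has at most $\delta^2\mu/\alpha$ components;
\item[(ii)] each component left by deleting the vertices of $F$ from $G$ contains a length of at most $\delta^2\alpha$ of $Z$;
\item[(iii)] the network $Q'$ obtained by shrinking all of $F$ to one vertex $\ast$, and each component of $Z$ to a vertex, has treewidth bounded in terms of $H$ and $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dhk} with $k=1/\delta^2$, and let $X$ be the spanning subgraph formed by the class of least length. Then $\lambda(X)\le\delta^2\mu$, and $G/X$ has treewidth at most a constant $t$. Each vertex of $G/X$ is a component of $X$. Give it a weight equal to the total length of the edges of $G$ with an end in that component. The weights sum to at most $2\mu$.

Let $C=2(t+1)/\delta^2$, and take a rooted tree decomposition of $G/X$ of width at most $t$ \citep{Bodlaender}. We build a set $R$ of vertices of $G/X$. While the remaining vertices weigh more than $C\alpha$, take a lowest bag such that the remaining vertices in it and below it weigh more than $C\alpha$. Add this bag to $R$ and discard those vertices. There are at most $2\mu/(C\alpha)$ iterations, so $|R|\le\delta^2\mu/\alpha$. A component of $G/X-R$ is either never discarded, or is discarded all at once while lying under a single child of the chosen bag. In both cases it weighs at most $C\alpha$.

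Let $F$ be the union of the components of $X$ that belong to $R$. Let $G_1,G_2,\dots$ be the components left by deleting the vertices of $F$ from $G$, so that $\lambda(G_i)\le C\alpha$. Apply Theorem~\ref{thm:dhk} to each $G_i$ with $k=C/\delta^2$, and let $Z_i$ be the class of least length. Then $\lambda(Z_i)\le\delta^2\lambda(G_i)/C\le\delta^2\alpha$. So $Z=\bigcup_i Z_i$ satisfies (i) and (ii). Deleting $\ast$ from the graph of $Q'$ leaves the disjoint union of the graphs $G_i/Z_i$, which gives (iii).
\end{proof}

\subsection{Lifting a Plan}\label{sec:lift}

Identifying points can only help the Patroller \citep{ABLP}. In $Q'$ she may jump at no cost between distant components of $F$, so a single trip of $Q'$ need not resemble any trip of $Q$. We therefore cut the trips at $\ast$ and reassemble the pieces. If we used all the pieces at once, visits to the same point could fall close together in time and lose their credit. So we use a sparse random sample of them.

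We need the following \emph{parity rule}. Given a connected graph and an even set of its vertices, we can take each edge once or twice so that exactly those vertices have odd degree. To do so, take every edge once and correct the parities along a spanning tree, starting from the leaves.

\begin{lemma}\label{lem:lift}
Let $Q'$ be as in Lemma~\ref{lem:shrink}. From a plan for $Q'$ that is made of columns and has cost $\Gamma$, we can compute in polynomial time a plan for $Q$ of cost at most $(1+O(\delta))\Gamma+O(\delta)\mu$.
\end{lemma}

\begin{proof}
By (C1) we may assume that all weights are at most $1$. Cut each column at its visits to $\ast$, and drop the steps spent waiting there. Call the pieces \emph{segments}. A segment $s$ inherits the weight $z_s$ of its column. An end of a segment is \emph{free} if it is not at $\ast$, so each column gives at most two free ends. A segment is \emph{short} if it has no free end and lasts less than $\delta\alpha$. All other segments are \emph{long}. For $x\in Q-F$, let $x'$ be its image in $Q'$. By (C2),
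\begin{equation}\label{eq:segments}
\sum_s z_sc_s(x')\ge1 .
\end{equation}

\emph{Lifting a long segment.} Divide a long segment $s$ into parts of $b$ steps, of which the last may be shorter. Choose a preimage in $Q$ for each division point, including the two ends of $s$. For an end at $\ast$, choose the vertex of $F$ at which the first or last cell of $s$ is attached.

For each part, take its cell crossings together with the components of $Z$ that it visits. At each such component, the number of ends of crossings plus the number of ends of the part is even. So the parity rule, applied in each component, gives a connected multigraph with an Euler trail between the chosen preimages. A segment does not pass through $\ast$, so by Lemma~\ref{lem:shrink}(ii) the added length is at most $2\delta^2\alpha$. Add waiting time if necessary, so that the trail lasts at least as long as the part.

These trails join to form a trip $\tilde s$ in $Q$, the \emph{lift} of $s$. Lemma~\ref{lem:timing} gives $c_{\tilde s}(x)\ge c_s(x')/(1+2\delta)$ for all $x\in Q-F$. There are at most $1+|s|/(\delta\alpha)$ parts, so $|\tilde s|\le(1+2\delta)|s|+2\delta^2\alpha$.

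For a long segment, let $\kappa(s)$ be $|\tilde s|$ plus $\alpha/2$ for each free end. For a short segment, let $\kappa(s)=|s|$. A long segment either has a free end or lasts at least $\delta\alpha$, and it follows that
\begin{equation}\label{eq:kappa}
\sum_s z_s\kappa(s)\le(1+4\delta)\Gamma .
\end{equation}

\emph{Assembling a set of segments.} For a set $\mathcal S$ of segments, form a multigraph from:
\begin{itemize}
\item all of $F$;
\item the cell crossings of the short segments in $\mathcal S$, and the components of $Z$ that these segments visit;
\item one edge representing the lift of each long segment in $\mathcal S$, where each free end is treated as a new vertex of degree one.
\end{itemize}
Apply the parity rule in the components of $F$ and $Z$. This makes all degrees even, except at the free ends and at no more than one vertex in each component of $F$. Suppose a component of the multigraph contains $j$ components of $F$ and $j'$ free ends. Then $j\ge1$ or $j'=2$, so by Euler's Theorem it splits into at most $j+j'/2$ trails. (An isolated vertex counts as a trail of length zero.) Each trail describes a trip $W$ in $Q$. By Lemma~\ref{lem:shrink}(i), these trips satisfy
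\begin{equation}\label{eq:assemble}
\sum_W(|W|+\alpha)\le\sum_{s\in\mathcal S}\kappa(s)+5\delta^2\mu .
\end{equation}

The total credit of these trips is at least $1$ at every point of $F$. At a point $x\notin F$ it is at least $c_s(x')/(1+2\delta)$, for each $s\in\mathcal S$. For a long $s$, this holds because one of the trips contains $\tilde s$ or its reverse. For a short $s$ that visits $x'$, it holds because $x$ is visited and $c_s(x')\le1+\delta$.

\emph{Sampling.} Let $U_s$ be pairwise independent random variables, uniform on $[0,1)$, and let $\mathcal S=\{s:U_s<\delta z_s\}$. Fix $x\notin F$. By (\ref{eq:segments}) there are numbers $0\le z'_s\le z_s$, equal to zero for segments that miss $x'$, with $\sum_s z'_sc_s(x')=1$. By (C1), $\sum_s z'_s\le1$. Consider the event that $s$ is the only segment with $U_s<\delta z'_s$. These events are disjoint, and by pairwise independence the event for $s$ has probability at least $\delta z'_s(1-\delta)$. Hence the expected total credit at $x$ is at least
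\[
\theta=\frac{\delta(1-\delta)}{1+2\delta}.
\]
This bound also holds on $F$. So we obtain a plan by giving the weight $\Pr(\mathcal S)/\theta$ to each trip assembled from $\mathcal S$, for every possible $\mathcal S$. By (\ref{eq:kappa}) and (\ref{eq:assemble}), its cost is at most $(\delta(1+4\delta)\Gamma+5\delta^2\mu)/\theta$, as required.

It remains to keep the plan small. Number the segments $1,\dots,p$, and let $U_s$ be the fractional part of $\xi+s\zeta$, where $(\xi,\zeta)$ is uniform on the unit square. These variables are uniform and pairwise independent. The set $\mathcal S$ is constant on each region of an arrangement of $O(p^2)$ rational lines, so its distribution can be listed exactly in polynomial time.
\end{proof}

Combining the estimates for the two players gives our first main result.

\begin{theorem}\label{thm:ptas}
Fix a graph $H$ and $\varepsilon>0$. There is a deterministic polynomial time algorithm that, given an $H$-minor-free network $Q$ and any $\alpha>0$, computes a number $v$ together with
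\begin{enumerate}
\item[(i)] a mixed patrol that intercepts every attack with probability at least $v$, and
\item[(ii)] a mixed attack that no patrol intercepts with probability more than $(1+\varepsilon)v$.
\end{enumerate}
In particular, $v\le V\le(1+\varepsilon)v$. Taking $H=K_5$ covers all planar networks.
\end{theorem}

\begin{proof}
Take $\delta$ to be a sufficiently small multiple of $\varepsilon$, and let $e$ be the number of edges of $Q$. If $e\alpha\le\delta\mu$, use each edge as a trip of weight $1$. This plan costs at most $(1+\delta)\mu$, so the result follows from Lemma~\ref{lem:plan} and the uniform attack.

Otherwise $\mu/\alpha<e/\delta$, so Lemma~\ref{lem:tw} runs in polynomial time on the network $Q'$ of Lemma~\ref{lem:shrink}. Let $\Gamma$ be the cost of the plan it returns. Let $\Gamma'$ be the cost of the plan for $Q$ given by Lemma~\ref{lem:lift}, and put $v=\alpha/\Gamma'$. Lemma~\ref{lem:plan} gives (i). By (\ref{eq:uniform}) we have $\mu\le\Gamma'$, so Lemma~\ref{lem:lift} implies $\Gamma'\le(1+O(\delta))\Gamma$.

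The map from $Q$ to $Q'$ sends patrols to patrols, and each cell midpoint has exactly one preimage. So the attack of Lemma~\ref{lem:tw} can be played on $Q$, where it is intercepted with probability at most $(1+O(\delta))\alpha/\Gamma\le(1+O(\delta))v$.
\end{proof}

\section{The Discrete Game}\label{sec:discrete}

Our hardness proof passes through the game of \cite{AMP}, played with no time horizon on a simple graph $G$ with $n$ vertices. In each period the Patroller stays in place or moves to an adjacent vertex, and an attack occupies one vertex for $m\ge2$ consecutive periods. Attacking a uniformly random vertex holds the Patroller to $m/n$. She can achieve this bound exactly when the following structure exists.

\begin{definition}[\textbf{$m$-cover}]
A closed walk in a graph or digraph is \textbf{$m$-separated} if, when it is repeated forever, any $m$ consecutive vertices are distinct. An \textbf{$m$-cover} is a finite family of $m$-separated closed walks, with positive weights, in which the weighted number of visits to each vertex is exactly $1$. The \textbf{load} of an edge is the weighted number of its traversals.
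\end{definition}

In a finite sequence $v_1,\dots,v_r$ of vertices, call the index $i$ \emph{good} if $i\le r-m+1$ and $v_i,\dots,v_{i+m-1}$ is a path of $G$ with no repeated vertex. Otherwise call it \emph{bad}.

\begin{lemma}\label{lem:extract}
Let $a>0$. Suppose that for arbitrarily large $T$ there is a random sequence of vertices in which each vertex occurs $aT+o(T)$ times in expectation, and in which the expected number of bad indices is $o(T)$. Then $G$ has an $m$-cover.
\end{lemma}

\begin{proof}
Define the \emph{window digraph} as follows. Its vertices are the ordered paths of $G$ with $m-1$ vertices. Each ordered path $P$ with $m$ vertices is an edge from its first $m-1$ vertices to its last $m-1$. Take the expected number of good indices at which $P$ begins, divide by $aT$, and let $g(P)$ be the limit along a common subsequence.

Consecutive good indices give consecutive edges of the window digraph, so $g$ is a circulation. Decompose it into weighted cycles. Each cycle describes an $m$-separated closed walk in $G$. The weighted number of visits to $v$ is the sum of $g(P)$ over the paths $P$ that begin at $v$, which is $1$.
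\end{proof}

Let $\varphi(x,x')$ be a formula in conjunctive normal form in two Boolean vectors of equal length. A \emph{periodic solution} is a periodic sequence $(x^r)_{r\in\mathbb Z}$ such that $\varphi(x^r,x^{r+1})$ holds for all $r$. \cite{Orlin} proved that it is PSPACE-complete to decide whether an infinite sequence with this property exists; see also \cite{HO}. Since there are finitely many vectors, this is equivalent to the existence of a periodic solution. By the usual introduction of auxiliary variables, we may assume that each clause has between one and three literals, on distinct symbols.

\begin{lemma}\label{lem:reduction}
Fix a constant $m_0$. From $\varphi$ we can construct in polynomial time a connected graph $G$ and an integer $m\ge m_0$, with $m$ and the numbers of vertices and edges linear in the size of $\varphi$, such that:
\begin{enumerate}
\item[(i)] if $\varphi$ has a periodic solution, then $G$ has an $(m+3)$-cover in which every edge has load at least $1/16$;
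\item[(ii)] if $G$ has an $m$-cover containing a walk of length $p$, then $\varphi$ has a periodic solution of period at most $p$.
\end{enumerate}
\end{lemma}

The construction is given in the Appendix. The bound on the loads is not needed for the discrete game. We include it because in the continuous game the edges can be attacked too.

\begin{theorem}\label{thm:discrete}
Given $G$ and $m$, it is PSPACE-complete to decide whether the discrete patrolling game has value $m/n$.
\end{theorem}

\begin{proof}
Suppose $G$ has an $m$-cover. The products of the weights and lengths of its walks sum to $n$. Choose a walk with probability proportional to this product, and follow it from a uniformly random position. Each vertex is occupied in each period with probability $1/n$, and these events are disjoint over $m$ consecutive periods. So the value is $m/n$.

Conversely, suppose the value is $m/n$. An optimal mixed patrol exists by compactness. In any $m$ consecutive periods it visits each vertex with probability at least $m/n$. It must therefore visit $m$ distinct vertices almost surely, and each vertex with probability exactly $m/n$. Lemma~\ref{lem:extract} gives an $m$-cover. Hardness now follows from Lemma~\ref{lem:reduction}.

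For membership we may assume $m\le n$. By decomposing walks into cycles of the window digraph and applying Carath\'eodory's theorem, we need only consider $m$-covers with at most $n$ walks, each of length at most $n^m$. A nondeterministic machine can generate each walk one step at a time, storing only its first and last $m$ vertices and the number of visits to each vertex. It then finds the weights by linear programming. By Savitch's theorem, the problem is in PSPACE.
\end{proof}

\section{Arbitrary Networks}\label{sec:arbitrary}

If we simply regard $G$ as a metric network, the Patroller must attend to all its edges, and the discrete game is lost. Attaching leaves or loops to the vertices does not help, since she can cover all of them in a single visit. We need an attachment of which an efficient visit covers only a small fraction, but in which any two efficient visits overlap. The first property forces her to visit the vertices much more often than the edges require. The second forces her to keep those visits apart in time.

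\subsection{The Nested Theta Gadget}

Fix an integer $k\ge1$. For $0\le j\le k$, put
\[
w_j=6\cdot2^{k-j},\qquad \ell_j=7\cdot2^{k-j},\qquad \sigma=4^kw_0,\qquad B=6^kw_0 .
\]
Note that $w_j=4w_{j-1}-6\ell_j$, that $w_k=6$, and that $\sigma/B=(2/3)^k$.

\begin{definition}[\textbf{Gadget and standard tour}]
The rooted network $\Theta_0$ is a single point, called a \textbf{target}. For $1\le j\le k$, the network $\Theta_j$ is built on a \textbf{frame}, which consists of the root, a second vertex, and three paths between them. Each path has three edges of length $\ell_j$. A copy of $\Theta_{j-1}$ is attached by its root at each of the six inner vertices of these paths.

A \textbf{standard tour} of $\Theta_j$ goes from the root once around one of the three circuits of the frame, at full speed, and makes a standard tour of each of the four copies that it meets. The standard tour of $\Theta_0$ has duration zero.
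\end{definition}

The following facts follow by induction on $j$. There are $6^j$ targets in $\Theta_j$. A standard tour visits $4^j$ of them, once each, and lasts $4^jw_0-w_j$. Any two standard tours share a target, because any two circuits of the frame share a path. If all circuits are chosen uniformly and independently, the resulting \emph{random standard tour} visits each point of $\Theta_j$ with probability at least $(2/3)^j$.

Let $X=(x_1,\dots,x_p)$ be a nonempty sequence of targets of $\Theta_j$. We always merge consecutive equal entries. Write $\#X$ for the number of different targets in $X$. Write $\len(X)$ for the length of a shortest closed path from the root through $x_1,\dots,x_p$ in order. Define the integer
\[
\gain(X)=w_0\,\#X-\len(X).
\]
We call $X$ \emph{standard} if it is the sequence of targets of a standard tour. Such a sequence has gain at least $w_j$, and so exactly $w_j$ by the next lemma.

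\begin{lemma}\label{lem:gadget}
Every sequence $X$ of targets of $\Theta_j$ has $\gain(X)\le w_j$, with equality only if $X$ is standard.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, split $X$ into maximal runs that lie in a single copy of $\Theta_{j-1}$, and suppose $q$ different copies occur. Then $\len(X)$ is the sum of the values of $\len$ of the runs, each measured in its own copy, plus $a\ell_j$. Here $a$ is the number of edges of a closed walk in the frame from the root through the attachment points of the successive runs. Concatenating the runs in one copy does not increase their total length. So by induction,
\[
\gain(X)\le qw_{j-1}-a\ell_j=(12q-7a)\,2^{k-j}.
\]

The edges that the walk uses an odd number of times form a subgraph with even degrees. This subgraph is either empty or one circuit of the frame. If it is empty, then the walk uses at least $q$ edges at least twice each, so $a\ge2q$ and the gain is negative. If it is a circuit, then each attachment point off that circuit costs two further traversals, so $a\ge6+2\max(q-4,0)$. Hence $12q-7a\le6$, with equality only if $q=4$ and $a=6$. In that case the walk goes once around the circuit, so each of the four copies has exactly one run. By induction, equality forces each of these runs to be standard.
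\end{proof}

For a connected graph $G$ with $n$ vertices, let $Q(G,k,a)$ be the network obtained by giving every edge of $G$ length $a$ and attaching a copy of $\Theta_k$ at every vertex.

\subsection{Hardness of the Exact Value}

In this subsection $k=7$, so that $(2/3)^k<1/16$, and $\sigma$ and $B$ are absolute constants. For a graph $G$ and an integer $m$ we take
\[
Q=Q(G,7,6),\qquad \alpha=(m+2)\sigma,\qquad v^*=\frac{\alpha}{nB}.
\]
We assume that $m$ is large enough that $\alpha\ge8B^2$. A standard tour followed by an edge of $G$ takes time exactly $\sigma$. We begin with the Patroller's estimate.

\begin{lemma}\label{lem:yes}
If $G$ has an $(m+3)$-cover in which every edge has load at least $1/16$, then $V\ge v^*$.
\end{lemma}

\begin{proof}
Choose a walk $C$ of the cover, of weight $z_C$ and length $|C|$, with probability $z_C|C|/n$. Replace each of its moves by a \emph{slot} of duration $\sigma$, consisting of a random standard tour at the current vertex followed by the next edge. Repeat the resulting closed path from a uniformly random phase.

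For a point $x$ of a gadget, count the slots whose tours visit $x$. For a point $x$ inside an edge of $G$, count the slots that traverse that edge. Any two counted slots are at least $m+3$ positions apart. This is clear for slots that start at the same vertex. If slots $i<j$ traverse an edge in opposite directions, then slots $i+1$ and $j$ start at the same vertex. They are different slots because the walk never backtracks, so $j-i>m+3$.

Visits to $x$ in different counted slots are thus at least $(m+2)\sigma=\alpha$ apart. So each counted slot in a period contributes $\alpha/(|C|\sigma)$ to the interception probability. The expected weighted number of counted slots is at least $(2/3)^7$ for a gadget point, and at least $1/16$ for an edge point. Every attack is therefore intercepted with probability at least $(2/3)^7\alpha/(n\sigma)=v^*$.
\end{proof}

The converse must allow for all patrols, including those that wait or turn around inside edges.

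\begin{lemma}\label{lem:no}
If a mixed patrol guarantees $v^*$, then $G$ has an $m$-cover. If it is a mixture of periodic patrols with periods at most $p$, then $G$ has an $m$-cover whose walks have length at most $p$.
\end{lemma}

\begin{proof}
Define the \emph{reward} of a trip $W$ by $\rho(W)=w_0\sum_x c_W(x)$, where the sum is over all targets. Given a patrol and $T>\alpha$, let $W$ be its restriction to $[0,T]$, prolonged so that it starts and ends at vertices of $G$ and finishes with a wait of $6$ time units. Then $|W|=T+O(1)$. In this proof the constants in $O(1)$ may depend on $G$ and $m$, but not on $T$.

\emph{Slots.} The visits of $W$ to targets fall into maximal runs within a single gadget. Let $X_1,\dots,X_r$ be the target sequences of these runs, and let $v_1,\dots,v_r$ be the corresponding vertices of $G$. Slot $i$ begins at the last visit to $v_i$ before run $i$. It ends when the next slot begins, or when $W$ ends. Let $d_i$ be its duration, $\rho_i$ its reward, and $\eta_i=d_i-\rho_i$ its \emph{deficit}. We have $d_i\ge\len(X_i)+6$. If $i<r$ and $v_{i+1}$ is not adjacent to $v_i$, then $d_i\ge\len(X_i)+12$.

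Suppose $X_i$ is standard, so that $\len(X_i)+6=\sigma$. Each target occurs only once in $X_i$. So the intervals between the first and last visits to the various targets are disjoint, and their lengths sum to at most $d_i-\sigma$. By (C1), $\rho_i\le\sigma+w_0(d_i-\sigma)/\alpha$. Hence
\begin{equation}\label{eq:standard}
\eta_i\ge(d_i-\sigma)/2\ge0 .
\end{equation}

Suppose $X_i$ is not standard. By Lemma~\ref{lem:gadget} and integrality, $w_0\#X_i\le\len(X_i)+5\le d_i-1$. By (C1),
\[
\rho_i\le\min(d_i-1,B)+Bd_i/\alpha .
\]
This gives $\eta_i\ge1/2$ when $d_i\le4B$, and $\eta_i\ge d_i/2$ when $d_i>4B$. Together with (\ref{eq:standard}), it shows that every slot satisfies
\begin{equation}\label{eq:duration}
|d_i-\sigma|\le8B\eta_i .
\end{equation}

\emph{Repeats.} Call slot $i$ \emph{regular} if $\eta_i<1/m$. Then $X_i$ is standard, $d_i<\sigma+2/m$, and $v_{i+1}$, if it exists, is adjacent to $v_i$. A \emph{repeat} is a pair of successive slots at the same vertex that lie among some $m$ consecutive regular slots. Those $m$ slots last less than $m\sigma+2\le\alpha-\sigma$. The two slots of a repeat share a target, and the sets of starting times for which they intercept an attack on it overlap in measure at least $\sigma$. A slot is the later member of at most one repeat. So if there are $R$ repeats, then $\rho(W)\le\sum_i\rho_i-Rw_0\sigma/\alpha$. It follows that
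\begin{equation}\label{eq:loss}
|W|-\rho(W)\ \ge\ \sum_i\eta_i+\frac{w_0\sigma}{\alpha}R .
\end{equation}
If $i$ is a bad index of $v_1,\dots,v_r$, then either $i>r-m+1$, or slots $i,\dots,i+m-1$ include an irregular slot or a repeat. So there are at most $m(1+m\sum_i\eta_i+R)$ bad indices.

\emph{Averaging.} Now draw the patrol from a mixture that guarantees $v^*$. By (C3), each target has expected credit at least $v^*(T-\alpha)/\alpha$. So each gadget contributes at least $(T-\alpha)/n$ to the expected reward, and the left side of (\ref{eq:loss}) has expectation $O(1)$. Therefore the expected number of bad indices is $O(1)$. By (\ref{eq:duration}), so is the expectation of $\sum_i|d_i-\sigma|$.

By (C2), and since $\rho_i\le d_i$, the slots at any one vertex have expected total duration at least $(T-\alpha)/n$. All slots together last at most $T+O(1)$, so this expected duration is $T/n+O(1)$. Each vertex thus occurs $T/(n\sigma)+O(1)$ times in expectation, and Lemma~\ref{lem:extract} gives an $m$-cover.

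\emph{Periodic patrols.} Suppose the mixture consists of periodic patrols with periods at most $p$. If such a patrol visits targets in at most one gadget, then $\rho(W)\le B(1+|W|/\alpha)$, and the left side of (\ref{eq:loss}) tends to infinity with $T$. Otherwise its slots recur periodically, apart from the first and last. The left side of (\ref{eq:loss}) again tends to infinity if the recurring slots include a positive deficit or a repeat. By Fatou's lemma these cases have probability zero.

So almost surely the recurring slots all last $\sigma$, and they follow an $m$-separated closed walk $C$ of length at most $p$. There are finitely many such walks. Give $C$ the weight $n\Pr(C)/|C|$. Each vertex receives $1/(n\sigma)$ slots per unit time in expectation, so the walks of positive weight form an $m$-cover.
\end{proof}

\begin{theorem}\label{thm:pspace}
Given a network $Q$, an attack duration $\alpha$ and a rational number $v$, it is PSPACE-hard to decide whether $V\ge v$. This holds even if all edges have length $1$ and $\alpha$ is an integer written in unary.
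\end{theorem}

\begin{proof}
Given $\varphi$, take $G$ and $m$ from Lemma~\ref{lem:reduction} with $m_0=8B^2$, and define $Q$, $\alpha$ and $v^*$ as above. By Lemmas~\ref{lem:reduction}, \ref{lem:yes} and~\ref{lem:no}, we have $V\ge v^*$ if and only if $\varphi$ has a periodic solution. The gadget has constant size and all edge lengths are bounded integers, so we may subdivide $Q$ into unit edges.
\end{proof}

On a tree, the optimal patrol of \cite{ABLP} has period at most $4\mu$. No bound of this kind holds in general.

\begin{corollary}\label{cor:period}
There is a constant $c>0$, and there are games $(Q,\alpha)$ with unit edge lengths and arbitrarily large $\mu$, in which no mixture of periodic patrols with periods at most $2^{c\mu}$ is optimal.
\end{corollary}

\begin{proof}
Let $\varphi$ say that an $N$-bit counter increases by one modulo $2^N$. With auxiliary variables for the carries, this takes $O(N)$ clauses, so $\mu=O(N)$. The formula has a periodic solution, so $V\ge v^*$. Every solution has period at least $2^N$. By Lemmas~\ref{lem:no} and~\ref{lem:reduction}(ii), a mixture of periodic patrols with periods at most $2^N-1$ cannot guarantee $v^*$.
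\end{proof}

\subsection{Hardness of Approximation}

Let $\pi(G)$ be the least number of vertex-disjoint paths that cover the vertices of $G$. We now give the edges of $G$ length $5$, slightly less than the gain $6$ of a standard tour. This makes it profitable for the Patroller to reach as many gadgets as she can.

\begin{lemma}\label{lem:gap}
Let $G$ be connected, with $n$ vertices and maximum degree at most $\Delta$, and let $0<\gamma\le1$. Suppose $80\Delta(2/3)^k\le\gamma$ and $\gamma n\ge112\cdot2^k$. Take $Q=Q(G,k,5)$ and $\alpha=n(\sigma-1)$.
\begin{enumerate}
\item[(i)] If $G$ is Hamiltonian, then $V\ge(\sigma-\gamma/4)/B$.
\item[(ii)] If $\pi(G)\ge\gamma n$, then $V\le(\sigma-3\gamma/4)/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the Patroller follows a Hamiltonian cycle and makes a random standard tour at each vertex. This takes time $\alpha$. Independently, with probability $\beta=2(2/3)^k$, she appends a closed walk that traverses each edge of $G$ twice. This takes further time at most $5\Delta n$. She repeats the result from a uniformly random phase.

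Without the appended walk, every attack on a visited point is intercepted. With it, such an attack is intercepted with probability at least $\alpha/(\alpha+5\Delta n)\ge1-10\Delta/\sigma$. This is at least $1/2$, because $\sigma\ge(3/2)^k\ge80\Delta$. So attacks on the edges of $G$ are intercepted with probability at least $\beta/2=\sigma/B$. Attacks on gadgets are intercepted with probability at least
\[
\frac{\sigma}{B}\Big(1-\frac{10\Delta\beta}{\sigma}\Big)\ge\frac{\sigma-\gamma/4}{B}.
\]

For (ii), the Attacker picks one of the $nB/w_0$ targets uniformly and starts at time $0$. Suppose a patrol visits $M\ge1$ targets, in $q$ gadgets, during $[0,\alpha]$. List the corresponding vertices of $G$ in order of first visit, and suppose $s$ consecutive pairs in this list are not adjacent. Then $\pi(G)\le(s+1)+(n-q)$. The patrol spends time at least $5(q-1)+5s$ on the edges of $G$.

Every target is within distance $\sum_{j=1}^k2\ell_j=14(2^k-1)$ of the root of its gadget. Join the first and last visited targets to their roots, and apply Lemma~\ref{lem:gadget} to the sequence of all targets visited in each gadget. This gives
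\[
w_0M-6q\le\alpha+28(2^k-1)-5(q-1)-5s .
\]
Hence $w_0M\le n\sigma-\pi(G)+28\cdot2^k\le n(\sigma-3\gamma/4)$. The interception probability is $w_0M/(nB)$, and (ii) follows.
\end{proof}

We use two known results. The first is that there are constants $\Delta$ and $\gamma>0$ for which it is NP-hard to distinguish Hamiltonian graphs from graphs with $\pi(G)\ge\gamma n$, among graphs of maximum degree at most $\Delta$. This is the reduction of \cite{PY} combined with the PCP theorem; see \cite{KMR}, and \cite{Bosboom} for a directed version. The second is that Hamiltonicity is NP-complete for $3$-connected cubic planar graphs \citep{GJT}.

\begin{theorem}\label{thm:apx}
The following hold even for networks with unit edge lengths.
\begin{enumerate}
\item[(i)] There is a constant $\varepsilon_0>0$ such that approximating $V$ within additive error $\varepsilon_0$ is NP-hard.
\item[(ii)] Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $V$ on planar networks within additive error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
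\end{enumerate}
Since $V\le1$, both statements also hold for relative error.
\end{theorem}

\begin{proof}
The two bounds of Lemma~\ref{lem:gap} differ by $\gamma/(2B)$. For (i), use the first result quoted above. Then $\Delta$, $\gamma$, $k$ and $B$ are constants. Graphs that are disconnected or too small for the lemma can be decided directly.

For (ii), let $G_0$ be a $3$-connected cubic planar graph with $n_0$ vertices, and let $xy$ be one of its edges. Put $\Delta=3$ and $\gamma=1/(2n_0)$, and let $k=O(\log n_0)$ be the least integer with $80\Delta(2/3)^k\le\gamma$. Arrange $N=224\cdot2^k$ copies of $G_0-xy$ in a cycle, and join the vertex $y$ of each copy to the vertex $x$ of the next. The resulting graph $G$ is connected, cubic and planar, and $\gamma n=N/2=112\cdot 2^k$.

If $G_0$ has a Hamiltonian cycle through $xy$, then $G$ is Hamiltonian. Otherwise, in any cover of $G$ by disjoint paths, each copy contains an end of a path, so $\pi(G)\ge N/2=\gamma n$. The network $Q(G,k,5)$ is planar. Its total length and the number $2B/\gamma$ are polynomial in $n_0$. So an algorithm as in (ii), applied for each edge $xy$, would decide in polynomial time whether $G_0$ is Hamiltonian.
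\end{proof}

\section{Conclusions}

We have studied the continuous patrolling game with no restriction on the attack duration. On planar and minor-free networks, both players can compute strategies that are as close to optimal as they wish, and each strategy certifies the quality of the other. On arbitrary networks this is impossible unless $\mathrm P=\mathrm{NP}$, and the exact value is PSPACE-hard to compute. The hardness needs neither unequal attack times nor targets of unequal worth. It is already present with unit edges and a single Patroller.

Several questions remain. We have not shown that the decision problem of Theorem~\ref{thm:pspace} belongs to PSPACE, and we do not know whether it stays PSPACE-hard on planar networks. For arbitrary networks, the best ratio achievable in polynomial time lies between $1+\varepsilon_0$ and $2$, assuming $\mathrm P\ne\mathrm{NP}$. Finally, the exponent in the running time of Theorem~\ref{thm:ptas} grows with $1/\varepsilon$. For practical use, one would want a scheme whose exponent is fixed.

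\section*{Appendix}

\paragraph{Proof of Lemma~\ref{lem:timing}.}
We may assume that $I$ is nonempty. For each $i\in I$ choose $a'_i\in A'\cap J'_i$. Let $a_i$ be its image under the nondecreasing $1$-Lipschitz map that sends each $J'_i$ affinely onto $J_i$. If a finite set has gaps $g_1,g_2,\dots$ between consecutive points, then the intervals of length $s$ that end at its points have a union of measure $s+\sum_j\min(g_j,s)$. This quantity is nondecreasing in the gaps, so $\omega(\{a_i\})\le\omega(\{a'_i\})\le\omega(A')$. It grows by a factor of at most $1+2\delta$ when $s$ is raised from $\alpha$ to $(1+2\delta)\alpha$. Every point of $A$ is within $\delta\alpha$ of some $a_i$, so $\omega(A)\le(1+2\delta)\,\omega(\{a_i\})$.
\hfill$\Box$

\bigskip

\paragraph{Proof of Lemma~\ref{lem:dp}.}
There are at most $e+\mu/u$ cells, and subdividing edges keeps the treewidth bounded. Since $K$ is constant, we may enumerate the vertices $a_0,\dots,a_K$ at which the blocks begin and end. As in Lemma~\ref{lem:round}, no block needs to cross a cell more than twice. By Euler's Theorem, block $i$ is then specified by multiplicities $n_i(f)\in\{0,1,2\}$ such that:
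\begin{itemize}
\item $\sum_f n_i(f)\le b$;
\item the chosen cells, together with $a_{i-1}$ and $a_i$, form a connected multigraph;
\item its vertices of odd degree are $a_{i-1}$ and $a_i$, or there are none if these coincide.
\end{itemize}
The objective is a sum over the cells $f$ of a function of $(n_1(f),\dots,n_K(f))$.

Take a rooted binary tree decomposition of constant width, add $a_0,\dots,a_K$ to every bag, and assign each cell to one bag that contains its ends. A partial solution at a bag chooses multiplicities for the cells assigned to that bag or below it. Its \emph{state} records the following for each $i$: the number of crossings used, the degree parities at the vertices of the bag, which of these vertices are touched by chosen cells, and which pairs of them are connected. We discard a partial solution if, for some $i$, a touched vertex outside the bag has odd degree or is not connected to the bag.

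Partial solutions with the same state have the same feasible completions, so it suffices to keep a best one for each state. There are $O((b+1)^K)$ states. The table at a bag is computed by trying all pairs of states of its children, and then adding its own cells one at a time. The three conditions above can be read from the state at the root.
\hfill$\Box$

\bigskip

\paragraph{Proof of Lemma~\ref{lem:reduction}.}
We replace $\varphi$ by a system of constraints, encode the system in a digraph, and then remove the directions.

\medskip
\emph{Step 1: constraints in which every case occurs often.} The variables are two vectors $y$ and $z$ of the same length as $x$, a bit $c$, and bits $e_C$ and $f_C$ for each clause $C$. A prime denotes the value in the next round. Writing $C(\cdot,\cdot)$ for the truth value of a clause, we impose the constraints
\[
c'\ne c,\qquad e_C=C(y,z'),\qquad f_C=C(z,y'),\qquad (c,e_C)\ne(0,0),\qquad (c,f_C)\ne(1,0).
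\]
Each constraint involves at most four symbols. A \emph{row} of a constraint is a satisfying assignment to its symbols. A periodic solution of this system gives a solution of $\varphi$ with the same period: take $x^r=y^r$ when $c^r=0$, and $x^r=z^r$ when $c^r=1$.

Conversely, let $(x^r)$ be a periodic solution of $\varphi$. Choose $c^0$ and two vectors $\bar y$ and $\bar z$ uniformly and independently, and let $c$ alternate. Put $(y^r,z^r)=(x^r,\bar z)$ when $c^r=0$, and $(y^r,z^r)=(\bar y,x^r)$ when $c^r=1$. Define $e_C$ and $f_C$ by their equations. This is a random solution of the system, and all its outcomes have a common period $R$. In any round, $(y,z')$ is uniformly distributed given $c=1$, and $(z,y')$ is uniformly distributed given $c=0$. It follows that in any round, every row of every constraint, and each value of every variable, has probability at least $1/16$.

\medskip
\emph{Step 2: gates and wires.} We form three groups of \emph{gates}. The first group has a gate $A_u$ for each variable $u$, the second has another gate $\bar A_u$ for each variable, and the third has a gate for each constraint. There is a \emph{wire} from $A_u$ to $\bar A_u$, a wire from $\bar A_u$ to each constraint that contains $u$, and a wire to $A_u$ from each constraint that contains $u'$. So every wire runs from its \emph{tail} in one group to its \emph{head} in the cyclically next group.

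An \emph{option} of a gate assigns a bit to each of its wires. The options of $A_u$ and $\bar A_u$ are the two constant assignments, and the options of a constraint are its rows. Every gate has options with either bit on each of its wires. Let $h\ge m_0$ be at least the number of gates plus the number of pairs $(o,w)$, where $o$ is an option of a gate and $w$ is a wire of that gate. We may take $h$ linear in the size of $\varphi$. List the gates cyclically, group by group. After each group insert $2h$ \emph{empty gates}, which have no wires and one option.

A \emph{schedule} goes around this list periodically and picks an option at each turn of each gate. It is \emph{consistent} if the bit placed on a wire by its tail always equals the bit placed on it at the next turn of its head. Consistent schedules correspond exactly to periodic solutions of the system.

\medskip
\emph{Step 3: the digraph $D$.} There is a \emph{spine} vertex $s_i$ for the $i$th gate of the list, and a vertex for each pair $(o,w)$ as above. For a wire $w$ and a bit $a$, consider the vertices $(o,w)$ such that either $o$ is an option of the tail that places $a$ on $w$, or $o$ is an option of the head that places $1-a$ on $w$. Join these vertices in a directed cycle, called a \emph{ring}. Each wire has two rings, and each ring has at least two vertices. Let $(o,w)^-$ be the predecessor of $(o,w)$ on its ring. Rings of this kind were used by \cite{NB} for the generalized Traveling Salesman Problem.

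Fix a linear order on the wires. For an option $o$ of the $i$th gate, whose wires are $w_1<\dots<w_q$, add the directed edges
\[
s_i\to(o,w_1),\qquad (o,w_j)^-\to(o,w_{j+1})\quad(1\le j<q),\qquad (o,w_q)^-\to s_{i+1}.
\]
For an empty gate, add $s_i\to s_{i+1}$. We call these edges the \emph{links} of $o$. Exactly one link enters each ring vertex, and exactly one leaves it. The \emph{route} of $o$ goes from $s_i$ to $s_{i+1}$ along the links of $o$, and visits all the vertices of each ring that it enters.

A schedule defines a closed walk, obtained by joining the routes of its options. This walk visits at most $h$ vertices while passing through a group, and $2h$ vertices between one group and the next. Put $M=4h$. Then visits made during consecutive groups are fewer than $M$ steps apart. Visits made during groups that are further apart are at least $M+1$ steps apart.

\medskip
\emph{Step 4: from a solution to a cover of $D$.} In a consistent schedule, a turn of the tail of a wire and the next turn of its head use the two different rings of that wire. Any other two uses of these rings are at least two groups apart, and each spine vertex is visited once per round. So the walk is $(M+1)$-separated, and in $R$ rounds it visits every vertex exactly $R$ times.

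Give the walk of each outcome in Step 1 a weight equal to its probability divided by $R$. This is an $(M+1)$-cover of $D$. Every option has probability at least $1/16$ in each round. Every edge lies on the route of some option; in particular, the ring edge into $(o,w)$ lies on the route of any other option on that ring. So all loads are at least $1/16$.

\medskip
\emph{Step 5: from a cover of $D$ to a solution.} Take an $M$-cover of $D$. A \emph{pass} is a maximal sequence of consecutive visits to one ring by one of its walks. A ring has fewer than $M$ vertices, so a pass visits each of them at most once. Call a pass \emph{full} if it visits them all. A full pass that enters by a link of $o$ leaves by the next link of $o$.

We claim that all passes are full, and argue by induction along the order of the wires. Suppose the claim holds for the wires before $w$. Then for each option $o$ of the tail or head of $w$, the link into $(o,w)$ has the same load as the first link of $o$. The first links of the options of a gate have total load $1$, because they are the edges leaving its spine vertex. So the passes through the two rings of $w$ have total weight $2$. Every ring vertex is visited with total weight $1$. Hence the passes through each ring have total weight at least $1$, and more than $1$ if one of them is not full. This proves the claim.

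Links between rings go from earlier wires to later ones, so every walk of the cover meets the spine. By the claim, it is a sequence of routes, and so it follows a schedule. If this schedule were inconsistent on some wire, the walk would use the same ring in two consecutive groups, and would not be $M$-separated. So each walk gives a periodic solution, whose period is at most the length of the walk.

\medskip
\emph{Step 6: removing the directions.} As in \cite{Karp}, replace each vertex $v$ of $D$ by a path $v^{\rm in},v^{\rm mid},v^{\rm out}$, and replace each directed edge $v\to v'$ by an edge between $v^{\rm out}$ and $v'^{\,\rm in}$. Let $G$ be the resulting connected graph, and put $m=3M$. The cover of Step 4 becomes an $(m+3)$-cover of $G$ with all loads at least $1/16$. This proves (i).

In an $m$-cover of $G$, no walk returns to a vertex after two steps. So each visit to $v^{\rm mid}$ lies between a visit to $v^{\rm in}$ and a visit to $v^{\rm out}$, and these triples of visits are disjoint. The three vertices are visited with the same total weight, so every visit belongs to such a triple. Consecutive triples are joined by an edge between an out-vertex and an in-vertex, so all the triples of one walk have the same direction. After reversing walks where necessary, we obtain an $M$-cover of $D$. Step 5 now gives (ii).
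\hfill$\Box$

\end{document}
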